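\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{defi}[theorem]{\bf Definition}
\newtheorem{notation}[theorem]{\bf Notation}

\newcommand{\Lb}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hermite versus Minkowski, via covering radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, successive minima, bases, covering radius}

\begin{abstract}
Martinet proved that a Euclidean lattice of dimension $n$,
$4\le n\le 8$, has a basis whose product of norms is at most $\frac n4$
times the product of the successive minima, the extremal lattices being
the centred cubic ones. We give a short, self-contained proof, in which
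one estimate for a covering radius replaces the classification
of the sublattices generated by successive minima.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

Let $\Lb$ be a lattice of rank $n$ in an $n$-dimensional Euclidean
space~$E$. The {\em norm} of $x\in E$ is $N(x)=x\cdot x$.
A {\em frame of successive minima} for $\Lb$ is a sequence
$(e_1,\dots,e_n)$ in which each $e_k$ is a shortest vector of $\Lb$
outside the span of $e_1,\dots,e_{k-1}$. We set $m_k=N(e_k)$, so that
$m_1\le\dots\le m_n$, and denote by $\Lb'$ the sublattice generated
by the~$e_k$.

Among any $k$ independent vectors of $\Lb$, one has norm at least $m_k$.
Hence $m_1\cdots m_n$ is the least product of the norms
of $n$ independent vectors of $\Lb$. The cost of asking for a basis
is measured by
$$Q_b(\Lb)=\min\,\frac{N(b_1)\cdots N(b_n)}{m_1\cdots m_n}\ge 1\,,$$
where $(b_1,\dots,b_n)$ runs through the bases for $\Lb$.
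This is the quotient $H_b(\Lb)/M(\Lb)$ of \cite{M2}.
A lattice is called {\em centred cubic} if it is similar to
$$C_n=\Z^n\cup\big((\tfrac12,\dots,\tfrac12)+\Z^n\big)\,.$$

The inequalities of van der Waerden \cite{vdW} give
$Q_b(\Lb)\le(\frac54)^{n-4}$ for $n\ge4$. Sch\"urmann conjectured
the exact bound up to dimension~$8$, and Martinet proved it
(\cite{M2}, Theorem~1.3). Our purpose is to give a simpler proof
of his result.

\begin{theorem}\label{thmain} {\rm(Martinet)}
Let $\Lb$ be a lattice of dimension $n$, $4\le n\le 8$.
Then $Q_b(\Lb)\le\frac n4$. If $n\ge5$, equality holds if and only if
$\Lb$ is centred cubic. If $n=4$, then $\Lb$ has a frame of successive
minima which is not a basis if and only if $\Lb$ is centred cubic.
\end{theorem}

\noindent{\small[For $n=4$ the inequality says that $Q_b=1$ for all
lattices, which is why the extremal case is worded differently.]}

\medskip

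The proof in \cite{M2} rests on the classification of the codes
defined by $\Lb/\Lb'$, begun by Watson \cite{Wa} and completed for
$n\le8$ in \cite{M1}; there are $42$ such codes (see \cite{K-M-S}).
Separate estimates are then made for $2$-elementary quotients,
for cyclic quotients of order $3$, $4$, $5$ and $6$, and for quotients
of type $4\cdot2$, while indices larger than $8$ require
a characterization of the lattice~$\mathbb E_8$.

Two later papers are close to our subject. Regavim \cite{R} showed
by a projection argument that, for $k=6$ and $7$, the $k$-th vector
of a Minkowski-reduced basis has norm at most $\frac k4m_k$;
this bounds single factors, not their product.
Zhong and Luo \cite{Z-L} found the optimal bound in dimension~$6$
for the product of the norms of a basis in terms of the determinant,
arguing according to the index $[\Lb:\Lb']$. One of their cases
is settled by a covering estimate (their Lemma~7) which gives
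the case $d=2$, $w=5$ of Proposition~\ref{proplater}\,(1) below.

\medskip

Our method is as follows. We construct a basis one vector at a time,
along the sections of $\Lb$ by the spans of $e_1,\dots,e_k$, and we
examine only the {\em first} section which is not generated
by the~$e_i$. Its quotient by the lattice of the $e_i$ is necessarily
cyclic. At this step we may lose a factor in the product of the norms.
But the additional cosets make the covering radius of the section
small, and this forces all the later basis vectors to be short,
whatever the structure of $\Lb/\Lb'$ may be. We thus need neither
a classification, nor a bound for the index, nor the value
of any Hermite constant.

Section~\ref{secback} recalls, with proofs, two classical tools.
The first nontrivial section is studied in Section~\ref{seccyclic},
and Theorem~\ref{thmain} is deduced in Section~\ref{secdim8}.

\section{Some background}\label{secback}

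We fix a frame of successive minima $(e_1,\dots,e_n)$, and write
$x=\sum_i x_ie_i$ for $x\in E$. By the definition of a frame,
\begin{equation}\label{eqframe}
x\in\Lb\ \text{ and }\ x_k\ne0\quad\Longrightarrow\quad N(x)\ge m_k\,.
\end{equation}
For $I\subset\{1,\dots,n\}$, let $E_I$ and $\Lb'_I$ be the subspace
and the lattice generated by the $e_i$, $i\in I$, and let
$\Lb_I=\Lb\cap E_I$. The square of the covering radius of $\Lb_I$ is
$$\mu(\Lb_I)=\max_{x\in E_I}\ \min_{y\in x+\Lb_I}N(y)\,;$$
it is zero if $I$ is empty. When $I=\{1,\dots,k\}$ we write
$\Lb_k$ and $\Lb'_k$.

\begin{defi}\label{defq}{\rm
The $k$-th coordinates of the vectors of $\Lb_k$ form a group
$\frac1{d_k}\Z$, where $d_k$ is a positive integer. We choose a shortest
vector $b_k\in\Lb_k$ with $k$-th coordinate $\frac1{d_k}$,
and set $q_k=N(b_k)/m_k$.}
\end{defi}

Since $\Lb_k=\Lb_{k-1}\oplus\Z b_k$, the $b_k$ form a basis for $\Lb$,
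whence
\begin{equation}\label{eqprod}
Q_b(\Lb)\le q_1\cdots q_n\,.
\end{equation}
If $d_k=1$ we may take $b_k=e_k$, so that $q_k=1$.

\subsection{Watson's identity}
Let $\|t\|$ denote the distance from $t\in\R$ to $\Z$.
For $x\in E$ set
$$\ell(x)=\|x_1\|+\dots+\|x_n\|\,.$$
The next lemma comes from the identity of Watson \cite{Wa}.
We shall apply it to arbitrary points of $E$, and not only
to vectors of~$\Lb$.

\begin{lemma}\label{lemwatson}
Let $I\subset\{1,\dots,k\}$ and $x\in E_I$. If $\ell(x)\le2$, then
$x+\Lb'_I$ contains a vector of norm at most $\frac12\,\ell(x)\,m_k$.
\end{lemma}

\begin{proof}
After translating $x$ by a vector of $\Lb'_I$ and changing the signs
of some $e_i$, we have $0\le x_i\le\frac12$ for all $i$, and
$\ell(x)=\sum_i x_i$. Multiplying
$N(x-e_i)=N(x)-2\,x\cdot e_i+m_i$ by $x_i$ and summing, we get
$$\big(2-\ell(x)\big)N(x)+\sum_{i\in I}x_i\,N(x-e_i)
=\sum_{i\in I}x_i\,m_i\le\ell(x)\,m_k\,.$$
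The coefficients on the left are non-negative and their sum is $2$.
Hence $x$ or one of the $x-e_i$ has the required norm.
\end{proof}

\subsection{A bound by projection}
The following is the usual rounding argument of reduction theory;
compare \cite{vdW}, \cite{L-L-S} and \cite{R}, Lemma~2.1.

\begin{lemma}\label{lemproj}
Let $k\notin I$ and $J=I\cup\{k\}$.
\begin{enumerate}
\item For every $x\in E_J$, the set $x+\Lb_I$ contains a vector
of norm at most $\mu(\Lb_I)+x_k^2\,m_k$.
\item We have $\mu(\Lb_J)\le\mu(\Lb_I)+\frac14m_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k^*$ be the component of $e_k$ orthogonal to $E_I$; its norm
is at most $m_k$. We have $x=x'+x_ke_k^*$ with $x'\in E_I$, and (1)
follows by reducing $x'$ modulo $\Lb_I$. For (2), first subtract from $x$
an integral multiple of $e_k$ so as to have $|x_k|\le\frac12$.
\end{proof}

\section{The first nontrivial section}\label{seccyclic}

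In this section we assume that $\Lb\ne\Lb'$.

\begin{notation}\label{notfirst}{\rm
Let $j$ be the least subscript such that $d_j>1$, and let $d=d_j$.
Then $\Lb_{j-1}=\Lb'_{j-1}$, so that $\Lb_j/\Lb'_j$ is cyclic
of order~$d$. It is generated by a vector
$$e=a_1e_1+\dots+a_je_j\quad\text{with}\quad a_j=\tfrac1d
\quad\text{and}\quad-\tfrac12<a_i\le\tfrac12\,.$$
Let $S=\{i\mid a_i\ne0\}$ and $w=|S|$.
Thus $e\in\Lb_S$, $j\in S$ and $w\le j$.}
\end{notation}

\subsection{A bound for $q_j$}
The first assertion below is known from Watson's work \cite{Wa}.

\begin{prop}\label{propfirst}
\begin{enumerate}
\item We have $w\ge4$, and $w\ge6$ if $d\ge3$.
\item We have $q_j\le\frac{w-1}4+\frac1{d^2}\le\frac w4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $x\in\Lb_j$ and $x_j\notin\Z$, then all vectors of $x+\Lb'_j$
have norm at least $m_j$ by \eqref{eqframe}, so that $\ell(x)\ge2$
by Lemma~\ref{lemwatson}. In particular $2\le\ell(e)\le\frac w2$.
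If $d\ge3$, we also have $\ell(2e)\ge2$. Summing the inequalities
$\|2a_i\|\le1-2|a_i|$ over $i\in S$ then gives
$w\ge2\ell(e)+\ell(2e)\ge6$.

(2) Let $I=S\sm\{j\}$. Applying Lemma~\ref{lemproj}\,(2) $w-1$ times,
starting from the empty set, we get $\mu(\Lb_I)\le\frac{w-1}4m_j$.
By Lemma~\ref{lemproj}\,(1), $e+\Lb_I$ contains a vector of norm
at most $\big(\frac{w-1}4+\frac1{d^2}\big)m_j$. This vector
lies in $\Lb_j$, and its $j$-th coordinate is $\frac1d$.
\end{proof}

\subsection{Bounds for $q_k$, $k>j$}
Lemma~\ref{lemproj} alone gives $\mu(\Lb_S)\le\frac w4m_j$.
We gain a factor close to $2$ by averaging $\ell$ over the multiples
of $e$. Averaging over codewords is a standard way of bounding
the covering radius of a code; see \cite{H-K-M} for the binary case.

\begin{lemma}\label{lemmean}
Let $t\in\R$ and let $r\ge2$ be an integer. The mean value
of $\|t+\frac hr\|$ for $h$ modulo $r$ is at most $\frac14$
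if $r$ is even, and at most $\frac5{18}$ if $r$ is odd.
\end{lemma}

\begin{proof}
We may assume that $0\le t<\frac1r$. Let $s=\lfloor\frac r2\rfloor$.
For $0\le h<s$ we have
$|t+\frac hr|+|t-\frac{h+1}r|=\frac{2h+1}r$. Hence the $2s$ distinct
residues $-s,\dots,s-1$ contribute at most $\frac{s^2}{r^2}$
to the mean. If $r$ is even, this is $\frac14$ and no residue is left.
If $r$ is odd, one residue is left, and the mean is at most
$\frac{s^2}{r^2}+\frac1{2r}=\frac14+\frac1{4r^2}\le\frac5{18}$.
\end{proof}

\begin{prop}\label{proplater}
Assume that $w\le7$. Set $\delta=\frac w8$ if $d=2$
and $\delta=\frac w9$ if $d\ge3$. Then:
\begin{enumerate}
\item $\mu(\Lb_S)\le\big(\frac w4-\delta\big)m_j$.
\item $q_k\le\max\big(1,\frac k4-\delta\big)$ for every $k>j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Set $c=\frac14$ if $d=2$ and $c=\frac5{18}$ if $d\ge3$;
in both cases $\frac{cw}2=\frac w4-\delta$. Let $x\in E_S$.
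For $i\in S$, the order $r$ of $a_i$ in $\R/\Z$ is a divisor of $d$
larger than $1$. As $h$ runs from $0$ to $d-1$, $ha_i$ takes each value
in $\frac1r\Z/\Z$ equally often. By Lemma~\ref{lemmean}, the mean
of $\|x_i+ha_i\|$ is at most $c$. Summing over $i\in S$, we find
an $h$ such that
$$\ell(x+he)\le cw\le\tfrac{35}{18}<2\,.$$
By Lemma~\ref{lemwatson}, the subset $x+he+\Lb'_S$ of $x+\Lb_S$ contains
a vector of norm at most $\frac{cw}2m_j$.

(2) If $d_k=1$, then $q_k=1$. Suppose that $d_k\ge2$. We pass from $S$
to $\{1,\dots,k-1\}$ by adding $k-1-w$ subscripts, so that (1)
and Lemma~\ref{lemproj}\,(2) give
$$\mu(\Lb_{k-1})\le\Big(\frac w4-\delta\Big)m_j+\frac{k-1-w}4\,m_k
\le\Big(\frac{k-1}4-\delta\Big)m_k\,.$$
Since $b_k$ is a shortest vector of $b_k+\Lb_{k-1}$,
Lemma~\ref{lemproj}\,(1) yields
$N(b_k)\le\mu(\Lb_{k-1})+m_k/d_k^2\le\big(\frac k4-\delta\big)m_k$.
\end{proof}

\section{Dimensions up to eight}\label{secdim8}

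In this section we prove Theorem~\ref{thmain}; thus $4\le n\le8$.

\subsection{The inequality}\label{subsecineq}
If $\Lb=\Lb'$, then $Q_b(\Lb)=1$. Suppose that $\Lb\ne\Lb'$,
and use Notation~\ref{notfirst}. We claim that
\begin{equation}\label{eqclaim}
q_1\cdots q_n\le\frac n4\,,\quad
\text{with strict inequality unless $w=n$ and $d=2$.}
\end{equation}
By \eqref{eqprod}, this implies that $Q_b(\Lb)\le\frac n4$.

Recall that $q_k=1$ for $k<j$. If $w=n$, then $j=n$, and the claim
is Proposition~\ref{propfirst}\,(2).

Let now $w<n$, so that Proposition~\ref{proplater} applies, and set
$\beta_k=\max(1,\frac k4-\delta)$. By Proposition~\ref{propfirst}\,(1)
we have $\delta\ge\frac12$, hence $\beta_k=1$ for $k\le6$.
If $n\le6$, the product of the $q_k$ is therefore at most
$q_j\le\frac w4<\frac n4$. It is at most $\alpha\beta_7$ if $n=7$
and at most $\alpha\beta_7\beta_8$ if $n=8$, where $\alpha$
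is the bound for $q_j$ given by $\alpha=\frac w4$ if $d=2$ and
$\alpha=\frac{w-1}4+\frac19$ if $d\ge3$. Here are these numbers for all
the values of $w\le7$ allowed by Proposition~\ref{propfirst}\,(1):
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{|c|cccc|cc|}
\hline
 &\multicolumn{4}{c|}{d=2}&\multicolumn{2}{c|}{d\ge3}\\
w&4&5&6&7&6&7\\
\hline
\alpha&1&\frac54&\frac32&\frac74&\frac{49}{36}&\frac{29}{18}\\
\beta_7&\frac54&\frac98&1&1&\frac{13}{12}&1\\
\beta_8&\frac32&\frac{11}8&\frac54&\frac98&\frac43&\frac{11}9\\
\hline
n=7:\ \alpha\beta_7&\frac54&\frac{45}{32}&\frac32&&\frac{637}{432}&\\
n=8:\ \alpha\beta_7\beta_8&\frac{15}8&\frac{495}{256}&\frac{15}8&
\frac{63}{32}&\frac{637}{324}&\frac{319}{162}\\
\hline
\end{array}$$
(The two blanks correspond to $w=n$.) The entries of the row $n=7$
are smaller than $\frac74$, and those of the row $n=8$ are smaller
than $2$. This proves \eqref{eqclaim}.

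\subsection{The extremal lattices}
Suppose either that $n\ge5$ and $Q_b(\Lb)=\frac n4$, or that $n=4$
and the chosen frame is not a basis. In both cases we have
$\Lb\ne\Lb'$ and $Q_b(\Lb)=\frac n4$. By \eqref{eqprod} and
\eqref{eqclaim}, $w=n$ and $d=2$, that is,
$$\Lb=\Big\la\Lb',\frac{e_1+\dots+e_n}2\Big\ra\,.$$
We conclude by averaging over signs (compare \cite{M2}, Lemma~3.1,
and \cite{Z-L}, Lemma~6). For $\eps\in\{\pm1\}^n$, let
$f_\eps=\frac12\sum_i\eps_ie_i$. Each system
$(e_1,\dots,e_{n-1},f_\eps)$ is a basis for $\Lb$, so that
$N(f_\eps)\ge\frac n4m_n$. But the mean of the $N(f_\eps)$ is
$\frac14(m_1+\dots+m_n)\le\frac n4m_n$. Hence all the $m_i$ are equal
and $N(f_\eps)$ does not depend on $\eps$. For $i\ne k$, the mean of
$\eps_i\eps_kN(f_\eps)$, which is $\frac12\,e_i\cdot e_k$,
must then vanish. Thus the $e_i$ are pairwise orthogonal
and of equal norm, and $\Lb$ is centred cubic.

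Conversely, the vectors of $C_n\sm\Z^n$ have norm at least
$\frac n4\ge1$. The canonical basis for $\Z^n$ is therefore a frame
of successive minima for $C_n$, and it is not a basis for $C_n$.
Every basis for $C_n$ contains a vector outside $\Z^n$, so that
$Q_b(C_n)\ge\frac n4$, and equality holds by
Subsection~\ref{subsecineq}. Theorem~\ref{thmain} is proved. \qed

\section{Beyond dimension 8}

We have proved slightly more than Theorem~\ref{thmain}: for {\em every}
frame of successive minima, the bound $\frac n4$ is satisfied by a basis
whose first $k$ vectors span the same subspace as $e_1,\dots,e_k$,
for all $k$. This stronger statement is false for $n=9$.
Indeed, let $(e_1,\dots,e_9)$ be orthonormal, and let $\Lb$ be generated
by the $e_i$ and the two vectors
$$\frac{e_1+e_2+e_3+e_4+e_9}2\quad\text{and}\quad
\frac{e_5+e_6+e_7+e_8+e_9}2\,.$$
This is a lift of the binary code with weights $5,5,8$ which occurs
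in \cite{M2}, Subsection~3.3. We have $q_8=2$ and $q_9=\frac54$, hence
$q_1\cdots q_9=\frac52>\frac94$, although $Q_b(\Lb)=\frac{25}{16}$.
Martinet's conjecture that $Q_b\le\frac94$ in dimension~$9$
(\cite{M2}, Conjecture~1.4) thus calls for a more flexible choice
of bases than that of Definition~\ref{defq}.

\end{document}
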